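# Obstruction-free gluing from finitely many wave packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the obstruction-free gluing theorem of Mao, Oh and Tao for the vacuum constraint equations. It keeps their sharp positivity condition, Sobolev regularity and size bound, and allows a larger range of angular momenta and centers of mass. Gluing reduces to ten equations, which we solve by adjusting the amplitudes of finitely many fixed wave packets with disjoint supports. The only curvature computation is for a diagonal metric depending on one variable.

## 1. Introduction

### Setting

For initial data $(g,k)$ on an open subset of $\mathbb R^3$, write $u=(g-\delta,k)$ and
$$\Phi(u)=\Big(\tfrac12\big(R[g]+(\operatorname{tr}_gk)^2-|k|_g^2\big),\ \operatorname{div}_gk-d\operatorname{tr}_gk\Big).$$
We call $u$ a *solution* if it satisfies the vacuum constraints $\Phi(u)=0$.

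Let $X^s=H^s\times H^{s-1}(\mathbb R^3)$, with norm $\|\cdot\|_s$. Let $X^s(V)$ be the space of restrictions to an open set $V$, with the quotient norm. We also describe $u$ by the equivalent variables
$$h=g-\delta-\operatorname{tr}_\delta(g-\delta)\,\delta,\qquad \pi=k-(\operatorname{tr}_\delta k)\,\delta .$$
Repeated tensor indices are summed.

Let $A_r=\{r<|x|<2r\}$. Fix $\eta\in C_c^\infty(1,2)$ with $\int\eta=1$, and put $\eta_r=r^{-1}\eta(\cdot/r)$. As in [MOT], the averaged energy, momentum, center of mass and angular momentum on $A_r$ form the vector $Q_r(u)=(E,P,C,J)\in\mathbb R^{10}$, where
$$(E,P_l,C_l,J_l)=\int\eta_r(|x|)\Big(\tfrac12\partial_ih_{ij},\ \pi_{lj},\ \tfrac12(x_l\partial_ih_{ij}-h_{lj}),\ \epsilon_{lni}x_n\pi_{ij}\Big)\frac{x_j}{|x|}\,dx. \tag{1}$$

### Known results

These ten charges are conserved by the linearized constraints. The gluing theorems of Corvino [Co], Corvino–Schoen [CS] and Chruściel–Delay [CD] therefore let one of the two data sets vary in a family. Czimek and Rodnianski [CR] discovered that the nonlinearity removes this obstruction when the energy increment exceeds a large multiple of the momentum increment. Their proof uses characteristic gluing. Mao, Oh and Tao proved the sharp version.

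**Theorem A** ([MOT, Theorem 1.7]). *Given $s>3/2$ and $\Gamma>1$, there are $\epsilon_o,\mu_o,C_o>0$ with the following property. Let $u_{in}\in X^s(A_1)$ and $u_{out}\in X^s(A_{32})$ be solutions, and let $\Delta Q=Q_{32}(u_{out})-Q_1(u_{in})$. Assume*
$$\Delta E>|\Delta P|,\qquad \frac{\Delta E}{\sqrt{(\Delta E)^2-|\Delta P|^2}}<\Gamma,\qquad \Delta E<\epsilon_o^2,$$
$$|\Delta C|+|\Delta J|<\mu_o\Delta E,\qquad \|u_{in}\|_{X^s(A_1)}^2+\|u_{out}\|_{X^s(A_{32})}^2<\mu_o\Delta E.$$
*Then there is a solution $u$ on $\{1<|x|<64\}$ that equals $u_{in}$ on $A_1$ and $u_{out}$ on $A_{32}$, with $\|u\|_{X^s}^2<C_o\Delta E$.*

I know of no proof other than the one in [MOT]; applications such as [SW] quote the result. That proof constructs nonlinear solutions supported in cones, using weighted Sobolev spaces. It computes their energy by a second variation formula. It computes their charges after a Lorentz boost by solving the linearized and the full Einstein evolution equations. It then assembles six such solutions by a Jacobian computation, proves two nonlinear extension lemmas, and applies a separate gluing theorem.

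### What is new

We prove the following stronger statement directly.

**Theorem 1.** *Let $s>3/2$, $0<\beta<1$ and $0<2a<b$. There is $\varepsilon>0$ with the following property. Let $u_{in}\in X^s(A_a)$ and $u_{out}\in X^s(A_b)$ be solutions, and let $\Delta Q=Q_b(u_{out})-Q_a(u_{in})$. Assume*
$$|\Delta P|+\frac{|\Delta C|+|\Delta J|}{b}\le\beta\,\Delta E,\qquad \Delta E<\varepsilon^2,\qquad \|u_{in}\|_{X^s(A_a)}^2+\|u_{out}\|_{X^s(A_b)}^2<\varepsilon^2\Delta E .$$
*Then there is a solution $u$ on $D=\{a<|x|<2b\}$ that equals $u_{in}$ on $A_a$ and $u_{out}$ on $A_b$, with $\|u\|_{X^s(D)}^2\lesssim\Delta E$.*

Implicit constants depend only on $s,\beta,a,b$ and the fixed function $\eta$.

To obtain Theorem A, take $a=1$, $b=32$ and $\beta=(1+\beta_0)/2$, where $\beta_0=\sqrt{1-\Gamma^{-2}}$. The hypothesis involving $\Gamma$ says that $|\Delta P|<\beta_0\Delta E$. So $\epsilon_o=\varepsilon$ and $\mu_o=\min\{\varepsilon^2,1-\beta_0\}$ work. Theorem 1 replaces the smallness of $(|\Delta C|+|\Delta J|)/\Delta E$ by an explicit inequality.

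The idea is that a wave packet at $x$ with direction $\omega$ generates, at second order, nearly the charges of a massless particle:
$$p(x,\omega)=(1,\ \omega,\ x,\ x\times\omega),\qquad |\omega|=1 .$$
Every permitted $\Delta Q$ is a nonnegative combination of such vectors. The packets already have $|P|\approx E$, so no boost, and hence no evolution equation, is needed. They only have to solve the linearized constraints. They can therefore be compactly supported, and no weighted spaces or nonlinear extension lemmas are needed either.

Sections 2–6 contain the whole proof, including the linear theory. Section 7 proves Lipschitz dependence and persistence of regularity. It also recovers the other two general gluing theorems of [MOT], Theorems 1.3 and 1.10.

### Sources of the ideas

- Changing the charges by oscillations is the idea of [CR]. That short gravitational waves act like null dust goes back to Isaacson [Is] and Choquet-Bruhat [CB]; see Touati [To] for the constraints.
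- From [MOT] I take the use of a support-preserving linear inverse, the superposition of disjointly supported pieces, and the particle analogy.
- The reduction to ten equations is the Lyapunov–Schmidt method, as in [AMM, Co, CS]. Nützi [Nü] also works with the quadratic charges of a linearized solution, when the momentum is small compared with the mass.
- The statements of Lemmas 2 and 3 are known [Bo, CM, MOT]; see [IMOT] for a general theory. The proofs below use Sobolev's averaging over segments and Belinfante's symmetrization (compare [AH]).

## 2. Preliminaries

Besides the contraction principle and the implicit function theorem, we use three textbook facts.

* **(F1)** For $s>3/2$, multiplication on $\mathbb R^3$ is bounded $H^s\times H^r\to H^r$ for $|r|\le s$, and $H^{s-1}\times H^{s-1}\to H^{s-2}$ [BCD, §2.8].
* **(F2)** An annulus has a linear extension operator that is bounded in every $H^r$, $r\ge0$ ([St, Ch. VI] and interpolation).
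* **(F3)** On a connected open set, a smooth compactly supported function with integral zero is the divergence of a smooth compactly supported vector field [BT, Ch. I].

Let $Y^s=H^{s-2}(\mathbb R^3;\mathbb R\times\mathbb R^3)$. Write $\Phi=L-N$, where
$$Lu=\big(\tfrac12\partial_i\partial_jh_{ij},\ \partial_i\pi_{ij}\big)$$
is the linearization at $0$.

Each component of $\Phi$ is a sum of terms $\partial^2g$, $\partial g\,\partial g$, $kk$, $\partial k$, $k\,\partial g$, with coefficients polynomial in $g^{-1}$. Expand $g^{-1}$ in its Neumann series and apply (F1). This shows that $N:X^s\to Y^s$ is a norm-convergent power series $N_2+N_3+\cdots$ near $0$. On a fixed small ball, each derivative of $N$ is therefore bounded, and
$$\|N(u)\|_{Y^s}\lesssim\|u\|_s^2,\qquad \|N'(u)\|\lesssim\|u\|_s .$$
The map $N$ is local. Its quadratic part $N_2$ is a constant-coefficient combination of
$$h\,\partial^2h,\quad \partial h\,\partial h,\quad \pi\pi,\quad h\,\partial\pi,\quad \pi\,\partial h. \tag{2}$$

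For compactly supported $(f,F)\in Y^s$, define the moments
$$m(f,F)=\int\big(f,\ F,\ xf,\ x\times F\big)\,dx\in\mathbb R^{10},$$
with the integrals understood as distributional pairings.

For $r<r'$, let $\chi_{r,r'}(x)=\int_0^{|x|}(\eta_r-\eta_{r'})$. This function is smooth and compactly supported in $\{r<|x|<2r'\}$. Applying $\partial_j$ to the bracket in (1) gives $(f,F,xf,x\times F)$ with $(f,F)=Lu$. One integration by parts then gives
$$m(\chi_{r,r'}Lu)=Q_{r'}(u)-Q_r(u). \tag{3}$$

From now on,
$$A=A_a\cup A_b,\qquad \Omega=\{2a<|x|<b\},\qquad \chi=\chi_{a,b}.$$
Thus $D$ is the disjoint union of $A$ and $\overline\Omega$. Also $\chi\in C_c^\infty(D)$, and $\chi=1$ near $\overline\Omega$.

## 3. The linear problem

**Lemma 2.** *There are linear operators $B_1,B_2,B_3$, bounded $H^r(\mathbb R^3)\to H^{r+1}(\mathbb R^3)$ for every real $r$, with the following properties. If $f$ is supported in $\overline\Omega$, so is $B_if$. If moreover $\int f=0$, then $\partial_iB_if=f$.*

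*Proof.* Each $y_0\in\overline\Omega$ is the center of an open ball $V$ for which there is an open ball $W$ with
$$\overline V+\overline W\subset\Omega,\qquad (V\cap\overline\Omega)+tW\subset\overline\Omega\quad(0\le t\le1).$$
Indeed, take both balls very small. Center $W$ at $0$ if $y_0\in\Omega$, and at a short inward normal vector if $y_0\in\partial\Omega$.

Choose $\theta\in C_c^\infty(W)$ with $\int\theta=1$, and set
$$If(x)=\int_0^1\!\!\int z\,\theta(z)f(x-tz)\,dz\,dt .$$
The fundamental theorem of calculus in $t$ gives $\operatorname{div}If=f-\theta*f$. The operator $I$ gains one derivative, because its Fourier multiplier satisfies
$$\Big|\int_0^1\widehat{z\theta}(t\xi)\,dt\Big|\lesssim\int_0^1\frac{dt}{(1+t|\xi|)^2}=\frac1{1+|\xi|}.$$
If $f$ is supported in $V\cap\overline\Omega$, then $If$ is supported in $\overline\Omega$.

To treat the smooth remainder $\theta*f$, fix one $\theta_*\in C_c^\infty(\Omega)$ with $\int\theta_*=1$. By (F3), $\theta(\cdot-y_0)-\theta_*=\operatorname{div}\Xi$ for a vector field $\Xi\in C_c^\infty(\Omega)$. The smooth kernel
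$$\Theta(x,y)=\Xi(x)-(y-y_0)\int_0^1\theta\big(x-y_0-t(y-y_0)\big)\,dt$$
satisfies $\operatorname{div}_x\Theta=\theta(x-y)-\theta_*(x)$. For $y\in V$, its $x$-support lies in a fixed compact subset of $\Omega$.

Cover $\overline\Omega$ by finitely many such balls $V_\nu$. Take $\psi_\nu\in C_c^\infty(V_\nu)$ with $\sum\psi_\nu=1$ near $\overline\Omega$, and put
$$Bf=\sum_\nu\Big(I_\nu(\psi_\nu f)+\int\Theta_\nu(\cdot,y)\psi_\nu(y)f(y)\,dy\Big).$$
The kernels $\Theta_\nu(x,y)\psi_\nu(y)$ lie in $C_c^\infty(\mathbb R^6)$, so $B$ has the stated bounds and support property. For $f$ supported in $\overline\Omega$, the two divergence identities give $\operatorname{div}Bf=f-\theta_*\int f$. ∎

**Lemma 3.** *There is a bounded linear operator $S:Y^s\to X^s$ with the following properties. If $(f,F)$ is supported in $\overline\Omega$, so is $S(f,F)$. If moreover $m(f,F)=0$, then $LS(f,F)=(f,F)$.*

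*Proof.* Put $\sigma_{ij}=\frac12(B_iF_j-B_jF_i)$. Define $S(f,F)$ by the symmetric tensors
$$h_{ij}=B_iB_jf+B_jB_if,\qquad \pi_{ij}=\tfrac12(B_iF_j+B_jF_i)+\partial_l\big(B_i\sigma_{lj}+B_j\sigma_{li}\big).$$
Boundedness and the support property follow from Lemma 2.

Suppose that $(f,F)$ is supported in $\overline\Omega$ and $m(f,F)=0$. Then $\partial_iB_if=f$ and $\partial_iB_iF_j=F_j$. Integrating these identities against the coordinate functions gives
$$\int B_if=-\int x_if=0,\qquad \int\sigma_{ij}=-\tfrac12\int(x_iF_j-x_jF_i)=0 .$$
So Lemma 2 applies to $B_if$ and $\sigma_{ij}$ as well. Hence $\frac12\partial_i\partial_jh_{ij}=f$. Since $\partial_i\partial_lB_j\sigma_{li}=0$ by antisymmetry, we also get
$$\partial_i\pi_{ij}=\tfrac12\partial_i(B_iF_j+B_jF_i)+\partial_l\sigma_{lj}=\partial_iB_iF_j=F_j .\qquad∎$$

## 4. Reduction to ten equations

**Proposition 4.** *There are an open ball $\mathcal B$ about $0$ in $X^s$ and smooth maps $U:\mathcal B\to X^s$ and $\kappa:\mathcal B\to\mathbb R^{10}$, with bounded derivatives of each order, such that $\|U(y)\|_s\lesssim\|y\|_s$ and the following hold.*

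*(a) If $y$ is a solution on $A$ and $\kappa(y)=Q_b(y)-Q_a(y)$, then $U(y)$ is a solution on $D$ that equals $y$ on $A$.*

*(b) We have $\kappa(0)=0$ and $\kappa'(0)=0$. The quadratic Taylor term $\kappa_2$ of $\kappa$ satisfies*
$$\kappa_2(w)=m(N_2(w))\qquad\text{for all }w\in C_c^\infty(\Omega)\text{ with }Lw=0 .$$

*Proof.* Consider the equation
$$u=y+S\chi\big(N(u)-Ly\big). \tag{4}$$
Choose a small $\rho_0$ such that $\|S\chi N'(u)\|\le\frac12$ for $\|u\|_s\le\rho_0$. Choose $\mathcal B$ so that $\|y\|_s$ and $\|y-S\chi Ly\|_s$ are at most $\rho_0/4$ on it. For $y\in\mathcal B$, the right side of (4) is a contraction of $\{\|u\|_s\le\rho_0\}$.

Let $U(y)$ be its fixed point. Then $\|U(y)\|_s\le2\|y-S\chi Ly\|_s$. By the implicit function theorem, $U$ is smooth. Its derivatives are bounded because those of $N$ are, and $\|(1-S\chi N'(u))^{-1}\|\le2$. Define
$$\kappa(y)=m\big(\chi N(U(y))\big).$$
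Since $U(y)=y-S\chi Ly+O(\|y\|_s^2)$, we have
$$\kappa(y)=m\big(\chi N_2(y-S\chi Ly)\big)+O(\|y\|_s^3).$$
This proves (b).

For (a), suppose that $u-y$ is supported in $\overline\Omega$. On $A$ we then have $N(u)-Ly=-\Phi(y)=0$. So $\chi(N(u)-Ly)$ is supported in $\overline\Omega$, and so is its image under $S$. Iterating (4) starting from $u=y$ therefore shows that $U(y)-y$ is supported in $\overline\Omega$.

Now let $u=U(y)$. By (3),
$$m\big(\chi(N(u)-Ly)\big)=\kappa(y)-\big(Q_b(y)-Q_a(y)\big)=0 .$$
Apply $L$ to (4) and use Lemma 3 to get $Lu=Ly+\chi(N(u)-Ly)$. Near $\overline\Omega$ we have $\chi=1$, so this says $\Phi(u)=0$. On $A$ we have $\Phi(u)=\Phi(y)=0$. ∎

## 5. Wave packets and massless particles

**Lemma 5.** *Let $\varphi\in C_c^\infty(\mathbb R^3)$ and $|\omega|=1$. There are smooth $w_\lambda$, supported in $\operatorname{supp}\varphi$, with $Lw_\lambda=0$ and*
$$\lim_{\lambda\to\infty}m\big(N_2(w_\lambda)\big)=\int\varphi(x)^2\,p(x,\omega)\,dx .$$

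*Proof.* By rotation invariance we may take $\omega=e_3$.

*Plane waves.* Let $M=\operatorname{diag}(1,-1,0)$ and let $f=f(x_3)$ be small. Consider the data $\bar w$ given by
$$g=\delta+2fM,\qquad k=\tfrac12\partial_3g .$$
As $M$ is traceless, $\bar h=2fM$ and $\bar\pi=\frac12\partial_3\bar h$. The eigenvalues of $k$ with respect to $g$ are $\ell_\pm=\pm f'/(1\pm2f)$ and $0$. The three coordinate planes have sectional curvatures $-\ell_\pm'-\ell_\pm^2$ and $-\ell_+\ell_-$, whose sum is $\frac12R[g]$. Moreover,
$$\tfrac12\big((\operatorname{tr}_gk)^2-|k|_g^2\big)=\ell_+\ell_-,\qquad \operatorname{div}_gk=-\tfrac12k^{ij}\partial_3g_{ij}\,dx_3=-(\ell_+^2+\ell_-^2)\,dx_3 .$$
Therefore
$$\Phi(\bar w)=-\big[(\ell_++\ell_-)'+\ell_+^2+\ell_-^2\big]\,(1,e_3).$$
Since $\ell_++\ell_-=-4ff'/(1-4f^2)$, the quadratic terms give
$$N_2(\bar w)=\big[2(f')^2-4(ff')'\big](1,e_3).$$
For $f=\lambda^{-1}\sin\lambda x_3$, this becomes
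$$N_2(\bar w)=(1-3\cos2\lambda x_3)\,(1,e_3). \tag{5}$$

*Localization.* Put $\phi=-2\lambda^{-3}\varphi\sin\lambda x_3$, and define $w_\lambda$ by
$$h=\begin{pmatrix}\partial_3^2&0&-\partial_1\partial_3\\0&-\partial_3^2&\partial_2\partial_3\\-\partial_1\partial_3&\partial_2\partial_3&\partial_1^2-\partial_2^2\end{pmatrix}\phi,\qquad \pi=\tfrac12\partial_3h .$$
This $h$ is a difference of two Airy stress tensors. Each column is divergence free, so $Lw_\lambda=0$.

For any partial derivative $\partial^n$ of order $n\le2$, the Leibniz rule gives, uniformly in $x$,
$$\partial^nh=\varphi\,\partial^n\bar h+O(\lambda^{n-2}),\qquad \partial^n\bar h=O(\lambda^{n-1}).$$
Since $\pi=\frac12\partial_3h$, every term in (2) has the form $\partial^nh\,\partial^{2-n}h$. Hence
$$N_2(w_\lambda)=\varphi^2N_2(\bar w)+O(\lambda^{-1}).$$
Insert (5) and take moments. The contribution of the cosine tends to $0$ by the Riemann–Lebesgue lemma. ∎

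Let $\mathcal C\subset\mathbb R^{10}$ be the open convex cone $\{E>|P|+(|C|+|J|)/b\}$.

**Lemma 6.** *For each compact $Z'\subset\mathcal C$ there are finitely many $(x_i,\omega_i)\in\Omega\times S^2$ and smooth functions $c_i$ on $\mathbb R^{10}$ such that*
$$q=\sum_ic_i(q)^2\,p(x_i,\omega_i)\qquad\text{for all $q$ near }Z'.$$

*Proof.* First fix $(E,P,C,J)\in\mathcal C$. Choose $r\in(2a,b)$ with $E\ge|P|+(|C|+|J|)/r$. For $|x|=r$ and $|\omega|=1$,
$$\begin{aligned}p(x,\omega)+p(-x,\omega)&=2(1,\omega,0,0),\\ p(x,\omega)+p(x,-\omega)&=2(1,0,x,0),\\ p(x,\omega)+p(-x,-\omega)&=2(1,0,0,x\times\omega).\end{aligned}$$
So each of
$$(|P|,P,0,0),\qquad(|C|/r,0,C,0),\qquad(|J|/r,0,0,J),\qquad(1,0,0,0)$$
is a nonnegative combination of vectors $p(x,\omega)$ with $x\in\Omega$. For the third take $x\perp\omega$, and for the fourth use the first identity with $\pm\omega$. Hence $(E,P,C,J)$ is such a combination too.

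Now cover $Z'$ by finitely many open simplices with vertices in $\mathcal C$, and write each vertex as such a combination. On each simplex, barycentric coordinates then express $q$ as a combination of finitely many fixed vectors $p(x,\omega)$, with coefficients that are positive affine functions of $q$. Their square roots are smooth on the simplex. Multiply these square roots by smooth cutoffs, compactly supported in the respective simplices, whose squares sum to $1$ near $Z'$. The products are the $c_i$. ∎

## 6. Proof of Theorem 1

**Choice of the packets.** The set
$$Z=\{E=1,\ |P|+(|C|+|J|)/b\le\beta\}$$
is a compact convex subset of $\mathcal C$. Choose $0<\rho\le\frac12$ so that its closed $\rho$-neighborhood $Z'$, which is also convex, lies in $\mathcal C$. Take $x_i,\omega_i,c_i$ from Lemma 6.

Choose $\varphi_i\in C_c^\infty(\Omega)$ with $\int\varphi_i^2=1$ and with pairwise disjoint supports very close to the points $x_i$. This is possible even if some $x_i$ coincide. Lemma 5 with large $\lambda$ gives disjointly supported $w_i\in C_c^\infty(\Omega)$ such that $Lw_i=0$ and $m(N_2(w_i))$ is as close to $p(x_i,\omega_i)$ as we wish. Put
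$$w(q)=\sum_ic_i(q)\,w_i .$$
Disjoint supports produce no cross terms, so Proposition 4(b) gives
$$\kappa_2(w(q))=\sum_ic_i(q)^2\,m(N_2(w_i)).$$
The $c_i$ were chosen before the $w_i$. By Lemma 6 we can therefore arrange that
$$\|\kappa_2\circ w-\mathrm{id}\|_{C^1(Z')}\le\rho/2. \tag{6}$$
The $w_i$, including their frequencies, are now fixed independently of the data. In particular $\|w(q)\|_s+\|\partial_qw(q)\|_s\lesssim1$ on $Z'$.

**Choice of the amplitudes.** Given the data, let
$$t=\sqrt{\Delta E}\in(0,\varepsilon),\qquad q_0=t^{-2}\Delta Q\in Z .$$
Extend $u_{in}$ and $u_{out}$ to $\mathbb R^3$ by (F2); the extensions need not solve any equation. Fix a smooth function $\zeta$ equal to $1$ for $|x|\le2a$ and to $0$ for $|x|\ge b$. Set
$$v=t^{-1}\big(\zeta u_{in}+(1-\zeta)u_{out}\big),\qquad y(q)=t\big(v+w(q)\big).$$
Then $\|v\|_s\lesssim\varepsilon$ and $\|y(q)\|_s\lesssim t$. So, for small $\varepsilon$, $y(q)\in\mathcal B$ for all $q\in Z'$. On $A$, $y(q)$ equals the given data.

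By Proposition 4(a), it remains to solve $\kappa(y(q))=\Delta Q$. That is, we need
$$G(q):=t^{-2}\kappa(y(q))=q_0 .$$
Taylor's theorem gives $\kappa(y)=\kappa_2(y)+O(\|y\|_s^3)$ and $\kappa'(y)=\kappa_2'(y)+O(\|y\|_s^2)$. Since $\kappa_2$ is a bounded quadratic map,
$$G(q)=\kappa_2(v+w(q))+O(t)=\kappa_2(w(q))+O(\varepsilon)\qquad\text{in }C^1(Z').$$
By (6), $\|G-\mathrm{id}\|_{C^1(Z')}\le\rho\le\frac12$ once $\varepsilon$ is small. Thus
$$q\mapsto q_0+q-G(q) \tag{7}$$
maps $Z'$ into itself and is a contraction. Its fixed point satisfies $G(q)=q_0$.

Then $u=U(y(q))$ is the required solution, and $\|u\|_s^2\lesssim t^2=\Delta E$. This proves Theorem 1, and with it Theorem A. ∎

## 7. Complements

### 7.1 Dependence on the data and higher regularity

The solution just constructed is a locally Lipschitz function of the data. Indeed, $(t,v,q_0)$ is such a function, and the uniform contraction (7) depends smoothly on these parameters.

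If the data lie in $X^{s+n}$ with $n\in\mathbb N$, then so does $y(q)$. The next lemma shows that $u$ does too, with the same $\varepsilon$. This gives both statements of [MOT, Remark 1.9]. The proof is a translation argument in the style of Ebin and Marsden [EM].

**Lemma 7.** *For $n\in\mathbb N$ and $y\in\mathcal B\cap X^{s+n}$, we have $\|U(y)\|_{s+n}\lesssim_n\|y\|_{s+n}$.*

*Proof.* Let $\tau_\xi$ be translation by $\xi\in\mathbb R^3$, and put $T_\xi=\tau_\xi S\chi\tau_{-\xi}$. The operator $S\chi$ is built from Fourier multipliers, multiplications by $C_c^\infty$ functions, and operators with $C_c^\infty$ kernels. Conjugation by $\tau_\xi$ only translates these functions and kernels. So $\xi\mapsto T_\xi$ is smooth in the operator norm $Y^s\to X^s$, with bounded derivatives.

Let $\tilde U(\xi,y)$ be the fixed point of (4) with $T_\xi$ in place of $S\chi$. As in Proposition 4, $\tilde U$ is smooth on $\mathbb R^3\times\mathcal B$ with bounded derivatives, and $\tilde U(\xi,0)=0$. Since $L$ and $N$ commute with translations,
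$$\tau_\xi U(y)=\tilde U(\xi,\tau_\xi y).$$
For $y\in X^{s+n}$, the right side is a $C^n$ function of $\xi$ with values in $X^s$. Differentiate at $\xi=0$. By the chain rule, the $X^s$ norm of each derivative of $U(y)$ of order at most $n$ is bounded by a constant times a finite sum of products
$$\|y\|_{s+n_1}\cdots\|y\|_{s+n_l},\qquad l\ge1,\quad n_i\ge0,\quad n_1+\dots+n_l\le n .$$
By interpolation, each product is at most $\|y\|_s^{l-1}\|y\|_{s+n}$. ∎

### 7.2 Asymptotically flat data

Let $\tilde A=\{\frac12<|x|<4\}$ and $u^{(r)}(x)=(g(rx)-\delta,\ rk(rx))$. This rescaling preserves the constraints. Following [MOT], data $u\in X^s_{loc}$ outside a ball are *$\alpha$-asymptotically flat* if $\|u^{(r)}\|_{X^s(\tilde A)}=O(r^{-\alpha})$ for dyadic $r\to\infty$.

**Corollary 8** ([MOT, Theorem 1.10]). *Let $s>3/2$ and $\alpha>1/2$. Let $u_{in},u_{out}$ be $\alpha$-asymptotically flat solutions whose ADM energies and momenta satisfy $E_{out}-E_{in}>|P_{out}-P_{in}|$. For every sufficiently large dyadic $r$ there is an $X^s_{loc}$ solution equal to $u_{in}$ for $|x|<2r$ and to $u_{out}$ for $|x|>32r$.*

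*Proof.* We may assume $\alpha<1$. For either data set, (3) and $Lu^{(r)}=N(u^{(r)})$ give
$$Q_2(u^{(r)})-Q_1(u^{(r)})=O(r^{-2\alpha}).$$
Rescaling multiplies $(E,P)$ by $r^{-1}$ and $(C,J)$ by $r^{-2}$. So the $(E,P)$ part of $Q_{2r}(u)-Q_r(u)$ is $O(r^{1-2\alpha})$, and its $(C,J)$ part is $O(r^{2-2\alpha})$.

Sum over dyadic radii. The $(E,P)$ part of $Q_r(u)$ converges, with error $O(r^{1-2\alpha})$, and its limit is the ADM energy-momentum. The $(C,J)$ part is $O(r^{2-2\alpha})$. Therefore
$$Q_{32}(u_{out}^{(r)})-Q_1(u_{in}^{(r)})=r^{-1}\big(E_{out}-E_{in},\ P_{out}-P_{in},\ 0,\ 0\big)+O(r^{-2\alpha}).$$
The squared norms of the rescaled data on $A_1$ and $A_{32}$ are also $O(r^{-2\alpha})$, which is $o(r^{-1})$.

Fix $\beta$ with $|P_{out}-P_{in}|/(E_{out}-E_{in})<\beta<1$. For large $r$, Theorem 1 applies with $a=1$ and $b=32$. Scale back. ∎

### 7.3 Gluing up to linear obstructions

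In this subsection, unlabelled norms are those of $X^s(\tilde A)$.

**Corollary 9** ([MOT, Theorem 1.3]). *For $s>3/2$ there are $\epsilon_c,M_c>0$ with the following property. Let $\mathring u$ be a solution on $\tilde A$ with $\|\mathring u\|\le\epsilon$, and let $\mathring q=Q_1(\mathring u)$. Let $u_q$ be solutions on $\tilde A$, indexed by an open set containing $\{|q-\mathring q|<M_c\epsilon^2\}$, with*
$$Q_1(u_q)=q,\qquad \|u_q\|\le\epsilon,\qquad \|u_q-u_{q'}\|\le K|q-q'| .$$
*If $0<\epsilon<\epsilon_c$ and $K\epsilon<\epsilon_c$, then there are $q$ with $|q-\mathring q|<M_c\epsilon^2$ and a solution $u$ on $\tilde A$ with $\|u\|\lesssim\epsilon$ that equals $\mathring u$ on $A_{1/2}$ and $u_q$ on $A_2$. The same holds with the two annuli exchanged.*

*In both cases the map $\mathring u\mapsto(u,q)$ is Lipschitz, and for $n\in\mathbb N$,*
$$\|u\|_{X^{s+n}(\tilde A)}\lesssim_n\|\mathring u\|_{X^{s+n}(\tilde A)}+\|u_q\|_{X^{s+n}(\tilde A)} .$$

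*Proof.* Take $a=\frac12$ and $b=2$, so that $D=\tilde A$, and extend all data by (F2). For solutions $u_\pm$ on $\tilde A$ of norm at most $\epsilon$, put $y=\zeta u_-+(1-\zeta)u_+$, with $\zeta$ as in Section 6. By (3), the equation in Proposition 4(a) reads
$$Q_1(u_+)-Q_1(u_-)=\mathcal R(u_-,u_+),$$
where
$$\mathcal R(u_-,u_+)=\kappa(y)-m\big(\chi_{1/2,1}N(u_-)\big)-m\big(\chi_{1,2}N(u_+)\big).$$
The smooth map $\mathcal R$ and its first derivative vanish at $0$. So $|\mathcal R|\le\frac12M_c\epsilon^2$ for a suitable $M_c$, and $\mathcal R$ has Lipschitz constant $O(\epsilon)$.

The two gluing problems thus reduce to
$$q=\mathring q+\mathcal R(\mathring u,u_q)\qquad\text{and}\qquad q=\mathring q-\mathcal R(u_q,\mathring u).$$
Each right side maps $\{|q-\mathring q|\le\frac12M_c\epsilon^2\}$ to itself with Lipschitz constant $O(K\epsilon)$. For small $\epsilon_c$ it has a unique fixed point there, and we take $u=U(y)$.

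For two inputs $\mathring u,\mathring u'$, subtracting the fixed point equations gives
$$|q-q'|\lesssim\|\mathring u-\mathring u'\|+K\epsilon\,|q-q'| .$$
The last term can be absorbed on the left. So $q$, and hence $u$, is Lipschitz in $\mathring u$. The higher-order estimate follows from Lemma 7. ∎
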